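\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Three-dimensional ball quotients]{Kodaira dimension of toroidal compactifications of three-dimensional ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the smooth toroidal compactification of a three-dimensional ball quotient is of general type. The analogous statement fails infinitely often in dimension two and always holds in dimension at least four. We prove it for all but finitely many torsion-free lattices of $\mathrm{SU}(3,1)$ with unipotent cusps, and for every such lattice of $\mathrm{PU}(3,1)$ having more than $32$ cusps. The lattices need not be arithmetic, and no level structure is assumed.
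\end{abstract}

\maketitle

\section{Introduction}

For a lattice $\Gamma$ acting on the unit ball $\mathbb B^3\subset\mathbb C^3$, write $\Sigma=\mathbb B^3/\Gamma$, and let $e(\Sigma)$ be its topological Euler number. We say that $\Gamma$ has \emph{unipotent cusps} if it is torsion-free, it is not cocompact, and all of its parabolic elements are unipotent. For $\Gamma\subset\mathrm{SU}(3,1)$ the last condition refers to the matrices themselves, and for $\Gamma\subset\mathrm{PU}(3,1)$ to a suitable representative of each element. In both cases $\Sigma$ has a smooth toroidal compactification $\overline\Sigma$. We prove the following.

\begin{theorem}\label{main}
Let $\Gamma\subset\mathrm{SU}(3,1)$ be a lattice with unipotent cusps. If $|e(\Sigma)|>41472$, then $\overline\Sigma$ is of general type. In particular, up to conjugacy there are at most finitely many such lattices for which $\overline\Sigma$ is not of general type.
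\end{theorem}

Every neat non-cocompact lattice of $\mathrm{SU}(3,1)$ has unipotent cusps. Thus the theorem covers non-congruence and non-arithmetic lattices as well as the classical Picard modular groups of neat level.

In \cite{Hir84}, Hirzebruch constructed two-dimensional ball quotients of arbitrarily large volume whose smooth toroidal compactifications are blown-up abelian surfaces. In dimension $n\ge3$, Di Cerbo--Di Cerbo \cite{DD17} showed that the canonical bundle of the compactification is nef. Bakker--Tsimerman \cite{BT18} proved that it is big for $n\geq4$ and ample for $n\ge6$. (An early preprint version of \cite{BT18} announced bigness for $n\ge3$, but the published theorem is for $n\ge4$.) For $n=3$ their positivity estimate gives general type when the cusps are sufficiently deep, a condition which does not follow from large volume. As far as we know, the general three-dimensional case has remained open. Recently, Memariansorkhabi--Yeung \cite[Theorem B]{MY26} found infinitely many pairwise non-commensurable Picard modular threefolds whose smooth toroidal compactifications have non-ample canonical bundle. So one cannot hope to settle this case by proving ampleness.

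Our proof starts, as in \cite{BT18}, from the Iitaka fibration. If $\overline\Sigma$ is not of general type, this is a fibration in curves of genus one over a surface, and the boundary divisor $D$ is a multisection of some degree $k$. From the proportionality of Chern classes we deduce that $k\ge32$. When $k>32$ the base is a log del Pezzo surface, and the Hodge index theorem on a cusp bounds the volume. The main difficulty is the case $k=32$. There the base becomes an abelian surface after an \'etale cover, so a single example would produce an infinite family like Hirzebruch's. To exclude it, we construct a unitary local system whose monodromy around every cusp is $-\sqrt{-1}$ and whose cohomology is concentrated in the middle degree. We then compute one of its Hodge numbers by logarithmic forms on the compactification, and find that it is negative.

For lattices which need not lift to $\mathrm{SU}(3,1)$, we obtain the following two results.

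\begin{theorem}\label{dichotomy}
Let $\Gamma\subset\mathrm{PU}(3,1)$ be a lattice with unipotent cusps, and suppose that $\overline\Sigma$ is not of general type. Then at least one of the following holds:
\begin{enumerate}
\item $|e(\Sigma)|\le 557568$;
\item a finite \'etale cover of $\overline\Sigma$ is an elliptic fibration over an abelian surface, and the preimage of $D$ consists of exactly $32$ disjoint sections.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cusps}
Let $\Gamma\subset\mathrm{PU}(3,1)$ be a lattice with unipotent cusps. If $\Sigma$ has more than $32$ cusps, then $\overline\Sigma$ is of general type. More generally, $\overline\Sigma$ is of general type if some component $D_j$ of $D$ satisfies $D_j^3<D^3/32$.
\end{theorem}

Applying Theorem~\ref{main} to \'etale covers of $\overline\Sigma$, we also get criteria which do not involve the volume.

\begin{corollary}\label{corollary}
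Let $\Gamma\subset\mathrm{SU}(3,1)$ be a lattice with unipotent cusps. Then $\overline\Sigma$ is of general type in each of the following cases:
\begin{enumerate}
\item the \'etale fundamental group of $\overline\Sigma$ is infinite;
\item $b_1(\Sigma)>0$;
\item $\Sigma$ has at least $32$ cusps.
\end{enumerate}
\end{corollary}

These results fall short of a complete answer in dimension three. We do not exclude the finitely many lattices of small covolume, nor case (2) of Theorem~\ref{dichotomy} for lattices having no lift with unipotent cusps. We know of no actual exception.

Section~\ref{preliminaries} collects the Chern numbers of $\overline\Sigma$ and two known theorems on local systems. In Section~\ref{iitaka} we determine the canonical class of the base of the Iitaka fibration. Theorems~\ref{main} and~\ref{dichotomy} are proved in Section~\ref{proof}, and Theorem~\ref{cusps} and Corollary~\ref{corollary} in Section~\ref{application}.

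\section{Preliminaries}\label{preliminaries}

\subsection{The compactification and its Chern numbers}

Let $\Gamma\subset\mathrm{PU}(3,1)$ be a lattice with unipotent cusps. A torsion-free subgroup of $\mathrm{SU}(3,1)$ embeds in $\mathrm{PU}(3,1)$, so this includes the lattices of Theorem~\ref{main}. Put
$$
X=\overline\Sigma,\quad K=K_X,\quad L=K+D,\quad V=L^3,\quad E=\Omega^1_X(\log D).
$$
The symbol $\equiv$ denotes numerical equivalence.

By \cite{AMRT} in the arithmetic case and \cite{Mok12} in general, $X$ is a smooth projective threefold and $D=D_1+\cdots+D_N$ is a disjoint union of abelian surfaces, one for each cusp. The conormal bundle of each $D_j$ is ample. If a cusp is placed at infinity in the Siegel domain $\{\operatorname{Im}z_3>|z_1|^2+|z_2|^2\}$, then
\begin{equation}\label{coordinates}
(z_1,z_2,w),\qquad w=e^{2\pi\sqrt{-1}\,z_3/t},
\end{equation}
are local coordin, for a suitable $t>0$, in which $D_j=\{w=0\}$. A connected finite \'etale cover of $X$ is the toroidal compactification attached to a subgroup of finite index in $\Gamma$.

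The Bergman metric induces on $E$ a singular metric which is good in the sense of Mumford, so its Chern forms represent the Chern classes of $E$ \cite{Mum77}. Goodness is a local statement in the coordinates \eqref{coordinates} and does not depend on arithmeticity. Since the holomorphic sectional curvature is constant, we have $c(E)=(1+L/4)^4$ in $H^*(X,\mathbb R)$, that is,
\begin{equation}\label{proportionality}
c_1(E)=L,\qquad c_2(E)=\tfrac38L^2,\qquad c_3(E)=\tfrac1{16}L^3.
\end{equation}
The number $V$ is a fixed positive multiple of the volume of $\Sigma$. Moreover $K_\Sigma$ has positive curvature, so that
\begin{equation}\label{positive}
K\cdot C>0\quad\text{for every compact curve }C\subset\Sigma.
\end{equation}

By adjunction, $L|_{D_j}$ is trivial. Hence $L\cdot D=0$ in cohomology, the line bundle $K|_{D_j}=-D_j|_{D_j}$ is ample, and
\begin{equation}\label{intersections}
(K|_{D_j})^2=D_j^3,\qquad K^2\cdot D=-K\cdot D^2=D^3,\qquad K^3=V-D^3 .
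\end{equation}

\begin{lemma}\label{chern}
The following identities hold.
\begin{enumerate}
\item $c_2(X)=\frac38L^2$ and $e(\Sigma)=e(X)=-V/16$.
\item $\chi(X,K)=\chi(X,E)=V/64$.
\item If $M$ is a line bundle with $4M\equiv D$, then
$$
\chi(X,E\otimes M^{-1})=\frac{V}{64}-\frac{3D^3}{128}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The residue sequence $0\to\Omega^1_X\to E\to\mathcal O_D\to0$ gives $c(\Omega^1_X)=c(E)(1-D)$. Since $L\cdot D=0$, the second and third Chern classes of $\Omega_X^1$ agree with those of $E$. Together with $e(D)=0$, this proves (1).

By the Riemann--Roch theorem,
$$
\chi(X,K)=-\chi(X,\mathcal O_X)=\frac{K\cdot c_2(X)}{24}=\frac V{64}.
$$
Using $\chi(\mathcal O_D)=0$, we also obtain
$$
\chi(X,E)=\chi(X,\Omega^1_X)=\chi(X,\mathcal O_X)-\frac{e(X)}2=-\frac V{64}+\frac V{32}=\frac V{64}.
$$

For (3), note that $L\cdot M=0$ implies $\operatorname{ch}(E)(e^{-M}-1)=3(e^{-M}-1)$. By \eqref{intersections} and $c_2(X)\cdot D=0$, it follows that
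\begin{align*}
\chi(X,E\otimes M^{-1})-\chi(X,E)
&=3\left(-\frac{M^3}6-\frac{K\cdot M^2}4-\frac{M\cdot(K^2+c_2(X))}{12}\right)\\
&=3\left(-\frac1{384}+\frac1{64}-\frac1{48}\right)D^3=-\frac{3D^3}{128}.\qedhere
\end{align*}
\end{proof}

The assumption $\Gamma\subset\mathrm{SU}(3,1)$ is used only through the next lemma.

\begin{lemma}\label{root}
If $\Gamma\subset\mathrm{SU}(3,1)$ has unipotent cusps, then $L\cong\lambda^{\otimes4}$ for a line bundle $\lambda$ on $X$.
\end{lemma}

\begin{proof}
Let $\tau$ be the restriction of the tautological line bundle to $\mathbb B^3\subset\mathbb P^3$. The isomorphism $K_{\mathbb B^3}\cong\tau^{\otimes4}$ is $\mathrm{SU}(3,1)$-equivariant, so it descends to $\Sigma$.

Let $\xi\in\mathbb C^4$ be an isotropic vector representing a cusp. The stabilizer of this cusp in $\Gamma$ consists of unipotent matrices, and therefore fixes $\xi$. Hence it fixes the holomorphic frame $v$ of $\tau$ determined by $\langle v,\xi\rangle=1$. We extend $\tau$ to a line bundle $\lambda$ on $X$ by declaring $v$ to be a frame near the corresponding $D_j$. In Siegel coordinates, $v$ is a constant multiple of $(1,z_1,z_2,z_3)$. Thus $v^{\otimes4}$ corresponds to a constant multiple of $dz_1\wedge dz_2\wedge dw/w$, which is a frame of $L$.
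\end{proof}

\subsection{Cohomology of local systems}

We need the following two theorems.

\begin{theorem}[\cite{Tim87}]\label{hodge}
Let $Y$ be a projective manifold, $B\subset Y$ a normal crossing divisor, and $\mathbb L$ a unitary local system on $Y-B$. Let $\mathcal L$ be the extension of $\mathbb L\otimes\mathcal O_{Y-B}$ on which the connection has logarithmic poles with eigenvalues of the residues in $[0,1)$. Then
$$
\dim H^i(Y-B,\mathbb L)=\sum_{p+q=i}\dim H^q\big(Y,\Omega^p_Y(\log B)\otimes\mathcal L\big).
$$
\end{theorem}

\begin{theorem}[\cite{KW15,Sch15}]\label{generic}
Let $\mathcal P$ be a perverse sheaf with complex coefficients on an abelian variety $A$. For every character $\rho$ outside a proper Zariski closed subset of $\operatorname{Hom}(\pi_1(A),\mathbb C^*)$, one has
$$
H^i(A,\mathcal P\otimes\mathbb C_\rho)=0\quad\text{for }i\ne0,
$$
where $\mathbb C_\rho$ is the local system defined by $\rho$.
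\end{theorem}

The unitary characters are Zariski dense, so $\rho$ can be chosen unitary in Theorem~\ref{generic}.

\section{The Iitaka fibration}\label{iitaka}

In this section $\Gamma\subset\mathrm{PU}(3,1)$ has unipotent cusps and $X$ is not of general type.

The divisor $K$ is nef by \cite{DD17}. Therefore $K^3=0$, and \eqref{intersections} gives
\begin{equation}\label{equality}
D^3=V.
\end{equation}
By the abundance theorem for threefolds \cite{Kaw92}, there are a normal projective variety $Z$ of dimension at most two, a surjective morphism $f\colon X\to Z$ with connected fibers, and an ample $\mathbb Q$-divisor $H$ on $Z$ such that $K\sim_{\mathbb Q}f^*H$. The first two parts of the following lemma are the basic observations behind the approach of \cite{BT18}.

\begin{lemma}\label{fibration}
The morphism $f$ has the following properties.
\begin{enumerate}
\item $Z$ is a surface, each $g_j:=f|_{D_j}$ is finite and surjective, and a general fiber $F$ is a smooth curve of genus one.
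\item Every fiber has pure dimension one, and each of its irreducible components meets $D$.
\item $Z$ is $\mathbb Q$-factorial with log terminal singularities, and every effective divisor on $Z$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K|_{D_j}$ is ample, $g_j$ is finite. Together with $K\cdot F=0$, this gives (1).

Suppose that a surface $S\subset X$ is mapped to a point. By (1), the set $S\cap D$ is finite. It is then empty, because $S$ and $D$ are divisors on a smooth threefold. Any curve in $S$ now contradicts \eqref{positive}. A fiber component disjoint from $D$ contradicts \eqref{positive} as well, which proves (2).

The normal surface $Z$ is a finite image of the smooth surface $D_1$, so it is $\mathbb Q$-factorial and log terminal \cite[Lemma~5.16 and Proposition~5.20]{KM98}. An effective divisor on $Z$ pulls back to an effective divisor on the abelian surface $D_1$, and such a divisor is nef.
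\end{proof}

Put $k_j=\deg g_j$ and $k=\sum_jk_j$. By \eqref{intersections} and \eqref{equality},
\begin{equation}\label{degree}
k=D\cdot F=L\cdot F,\qquad V=\sum_j(g_j^*H)^2=kH^2 .
\end{equation}
For a prime divisor $P\subset Z$, let $m_P$ be the greatest common divisor of the multiplicities of the components of $f^*P$. We define
$$
\Delta=\sum_P\Big(1-\frac1{m_P}\Big)P .
$$

\begin{proposition}\label{base}
Let $B$ be a very ample divisor on $Z$, and let $C\in|B|$ be general. Then $S=f^{-1}(C)$ is a smooth relatively minimal elliptic surface over $C$, with
\begin{equation}\label{chiS}
\chi(\mathcal O_S)=\frac k{32}\,H\cdot B>0 .
\end{equation}
Moreover,
\begin{equation}\label{canonical}
K_Z+\Delta\equiv\Big(1-\frac k{32}\Big)H .
\end{equation}
\end{proposition}

\begin{proof}
By Bertini's theorem, $C$ is a smooth connected curve in the smooth locus of $Z$, and $S$ is smooth and connected. The multiple fibers of $S\to C$ lie over the points of $C\cap P$ with $m_P>1$ and have multiplicity $m_P$. The divisor $K_S$ is $\mathbb Q$-linearly equivalent to the pull-back of $(H+B)|_C$. Hence $S\to C$ is relatively minimal and $K_S^2=0$.

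The classes $K$ and $S$ are pulled back from a surface, so $K\cdot S^2=S^3=0$. Using Lemma~\ref{chern} and $L\cdot D=0$, we find
$$
e(S)=c_2(X)\cdot S+K\cdot S^2+S^3=\tfrac38\,L\cdot K\cdot f^*B=\tfrac38\,(L\cdot F)(H\cdot B).
$$
Noether's formula now gives \eqref{chiS}.

By Kodaira's canonical bundle formula \cite[Chapter~V, \S12]{BHPV},
$$
(H+B)\cdot B=\deg K_C+\chi(\mathcal O_S)+\Delta\cdot B .
$$
Substituting $\deg K_C=(K_Z+B)\cdot B$ and \eqref{chiS}, we get $(K_Z+\Delta)\cdot B=(1-k/32)H\cdot B$. Since $B$ is an arbitrary very ample divisor, \eqref{canonical} follows.
\end{proof}

\begin{lemma}\label{hurwitz}
We have $k\ge32$. If $k=32$, then for all $j$ and $P$ the ramification index of $g_j$ along every curve lying over $P$ equals $m_P$.
\end{lemma}

\begin{proof}
Let $Q\subset D_j$ be an irreducible curve, let $P=g_j(Q)$, and let $r_Q$ be the ramification index along $Q$. Over a general point of $P$, the divisor $f^*P$ is $m_P$ times a Cartier divisor on $X$. Restricting to $D_j$, we see that $m_P$ divides $r_Q$. The Hurwitz formula reads
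$$
0\sim K_{D_j}=g_j^*(K_Z+\Delta)+R_j,\qquad R_j=\sum_Q\Big(\frac{r_Q}{m_{g_j(Q)}}-1\Big)Q\ge0 .
$$
By \eqref{canonical}, $R_j\equiv(k/32-1)\,g_j^*H$. As $g_j^*H$ is ample, we conclude that $k\ge32$, and that $R_j=0$ when $k=32$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

In the first two subsections we keep the assumptions and notation of Section~\ref{iitaka}.

\subsection{A volume bound when $k>32$}

\begin{proposition}\label{bound}
If $k>32$, then
$$
|e(\Sigma)|\le\frac12\Big(\frac{32k}{k-32}\Big)^2 .
$$
\end{proposition}

\begin{proof}
Let $s=k/32-1>0$. By \eqref{canonical}, we have $-K_Z\equiv sH+\Delta$. The divisor $\Delta$ is nef by Lemma~\ref{fibration}, so $-K_Z$ is ample.

We claim that $Z$ carries an effective integral Weil divisor $R$ with
\begin{equation}\label{curve}
R^2>0\quad\text{and}\quad -K_Z\cdot R\le4 .
\end{equation}
We use the cone and contraction theorem \cite[Theorem~3.7]{KM98}. If $Z$ has Picard number one, it provides a rational curve $R$ with $-K_Z\cdot R\le4$, and $R$ is ample. Suppose that the Picard number is at least two. Since $Z$ contains no curve of negative self-intersection, every extremal contraction maps $Z$ onto a curve. Hence the Picard number is two, and the two extremal rays give two different fibrations. Their general fibers $R_1,R_2$ are smooth rational curves in the smooth locus of $Z$, with $R_i^2=0$ and $-K_Z\cdot R_i=2$. Then $R=R_1+R_2$ satisfies \eqref{curve}, and the claim is proved.

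From \eqref{curve} and $\Delta\cdot R\ge0$ we get $H\cdot R\le4/s$. The pull-back $g_1^*R$ is an integral divisor of positive self-intersection on an abelian surface, so $(g_1^*R)^2\ge2$. The Hodge index theorem on $D_1$ yields
$$
2k_1H^2\le(g_1^*R)^2(g_1^*H)^2\le(k_1\,H\cdot R)^2\le\frac{16k_1^2}{s^2}.
$$
Thus $V=kH^2\le8k^2/s^2$ by \eqref{degree}. Since $|e(\Sigma)|=V/16$, the proposition follows.
\end{proof}

\subsection{An \'etale cover when $k=32$}

\begin{proposition}\label{cover}
If $k=32$, there exist a connected finite \'etale cover $X'\to X$, an abelian surface $A$, and an elliptic fibration $f'\colon X'\to A$ with one-dimensional fibers such that
\begin{enumerate}
\item the preimage $D'$ of $D$ is a union of $32$ disjoint sections of $f'$;
\item $D'$ meets every irreducible component of every fiber of $f'$;
\item $K_{X'}\equiv4f'^*G$ for a line bundle $G$ on $A$.
\end{enumerate}
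\end{proposition}

\begin{proof}
The generic fiber of $f$ is geometrically integral, so $\mathbb C(X)\otimes_{\mathbb C(Z)}\mathbb C(D_1)$ is a field. Let $X_1$ be the normalization of $X$ in this field, and let $f_1\colon X_1\to D_1$ be the induced morphism. A general fiber of $f_1$ maps isomorphically onto a fiber of $f$.

By Lemma~\ref{fibration}, a prime divisor of $X$ either dominates $Z$ or maps onto a curve $P$. In the first case $X_1\to X$ is unramified over it. In the second case its multiplicity in $f^*P$ is divisible by $m_P$, whereas all ramification indices of $g_1$ over $P$ equal $m_P$ by Lemma~\ref{hurwitz}. By Abhyankar's lemma, $X_1\to X$ is again unramified over it. Purity of the branch locus now shows that $X_1\to X$ is \'etale.

Every component of the preimage of $D$ in $X_1$ is an \'etale cover of some $D_j$, hence an abelian surface. It is finite over $D_1$, so $f_1$ restricts on it to an isogeny, up to a translation. The degrees of these isogenies add up to $k=32$.

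Let $A=D_1$, and let $f'\colon X'\to A$ be the base change of $f_1$ by the multiplication map $[m]\colon A\to D_1$. If $m$ is sufficiently divisible, all of the above isogenies split after this base change, which gives (1). Assertion (2) follows from Lemma~\ref{fibration}, because $X'\to X$ is finite. Finally, $K_{X'}\equiv m^2f'^*g_1^*H$, so (3) also holds for sufficiently divisible $m$.
\end{proof}

\subsection{A vanishing theorem for logarithmic forms}

The passage from topological to coherent vanishing in the next proof follows the method of Esnault--Viehweg \cite{EV86}.

\begin{proposition}\label{vanishing}
Let $Y$ be a smooth projective threefold and $\pi\colon Y\to A$ a morphism onto an abelian surface with one-dimensional fibers. Let $B\subset Y$ be a disjoint union of sections of $\pi$ which meets every irreducible component of every fiber. If $M$ is a line bundle with $4M\equiv B$, then
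$$
\chi\big(Y,\Omega^1_Y(\log B)\otimes M^{-1}\big)\ge0 .
$$
\end{proposition}

\begin{proof}
Let $U=Y-B$, and let $\iota\colon U\to Y$ be the inclusion. Choose a smooth hermitian metric on $\mathcal O(B)$, and let $\sigma$ be the section defining $B$. By the $\partial\bar\partial$-lemma, $M$ has a smooth metric $h$ whose curvature is one quarter of that of $\mathcal O(B)$. The metric $h^{-1}|\sigma|^{1/2}$ on $M^{-1}|_U$ is flat. Its Chern connection has a logarithmic pole along $B$ with residue $1/4$. Hence its flat sections form a unitary local system $\mathbb L$ of rank one, with monodromy $-\sqrt{-1}$ around each component of $B$, and $M^{-1}$ is the extension in Theorem~\ref{hodge}. Since the local monodromy is nontrivial,
\begin{equation}\label{clean}
R\iota_*\mathbb L=\iota_!\mathbb L\quad\text{and}\quad R\iota_*\mathbb L^\vee=\iota_!\mathbb L^\vee .
\end{equation}

We claim that $\mathcal P:=R\pi_*\iota_!\mathbb L[3]$ is perverse. By proper base change, the stalk of $R^i\pi_*\iota_!\mathbb L$ at $a\in A$ is $H^i_c(U_a,\mathbb L)$, where $U_a=\pi^{-1}(a)-B$. Let $C$ be an irreducible component of $\pi^{-1}(a)$, and take $y\in C\cap B$. As $B$ is a union of sections, $\pi$ is a submersion at $y$ and $C$ is transverse to $B$ there. Thus $\mathbb L$ has nontrivial monodromy along a small loop in $C$ around $y$.

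It follows that $\mathbb L$ has no nonzero section on any $C-B$, and so $H^0_c(U_a,\mathbb L)=0$. The group $H^2_c(U_a,\mathbb L)$ does not change when we remove the finitely many singular points of the reduced curve $U_a$. By Poincar\'e duality it is dual to the space of sections of $\mathbb L^\vee$ on the remaining smooth curve, which is zero for the same reason. Therefore $\mathcal P$ is a constructible sheaf placed in degree $-2$. By \eqref{clean}, its Verdier dual is $R\pi_*\iota_!\mathbb L^\vee[3]$, which is likewise concentrated in degree $-2$. Since $\dim A=2$, both complexes satisfy the support condition, and the claim follows.

By Theorem~\ref{generic}, \eqref{clean} and the projection formula, there is a unitary character $\rho$ of $\pi_1(A)$ such that
$$
H^i(U,\mathbb L\otimes\pi^*\mathbb C_\rho)=H^{i-3}(A,\mathcal P\otimes\mathbb C_\rho)=0\quad\text{for }i\neq3 .
$$
Let $P_\rho=\mathbb C_\rho\otimes\mathcal O_A$. Theorem~\ref{hodge} shows that
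$$
H^q\big(Y,\Omega^1_Y(\log B)\otimes M^{-1}\otimes\pi^*P_\rho\big)=0\quad\text{for }q\ne2 .
$$
Hence the Euler characteristic of this bundle is nonnegative. It does not change when the numerically trivial factor $\pi^*P_\rho$ is omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ is not of general type, and let $\lambda$ be the line bundle of Lemma~\ref{root}. By \eqref{degree}, $k=4\,\lambda\cdot F$ is divisible by $4$, and $k\ge32$ by Lemma~\ref{hurwitz}.

Assume that $k=32$. Let $X'$, $D'$, $f'$ and $G$ be as in Proposition~\ref{cover}, and let $\lambda'$ be the pull-back of $\lambda$ to $X'$. The line bundle $M=\lambda'\otimes f'^*G^{-1}$ satisfies
$$
4M\equiv(K_{X'}+D')-K_{X'}=D'.
$$
Put $V'=(K_{X'}+D')^3>0$. By \eqref{equality}, $D'^3=V'$. Applying Lemma~\ref{chern} to $X'$, we obtain
$$
\chi\big(X',\Omega^1_{X'}(\log D')\otimes M^{-1}\big)=\frac{V'}{64}-\frac{3V'}{128}=-\frac{V'}{128}<0 .
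$$
This contradicts Proposition~\ref{vanishing}.

Consequently $k\ge36$, so that $32k/(k-32)\le288$. Proposition~\ref{bound} gives $|e(\Sigma)|\le288^2/2=41472$. This bounds the covolume of $\Gamma$. By Wang's theorem \cite{Wan72}, $\mathrm{SU}(3,1)$ has only finitely many conjugacy classes of lattices of bounded covolume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By Lemma~\ref{hurwitz}, $k\ge32$. If $k=32$, Proposition~\ref{cover} gives (2). If $k\ge33$, Proposition~\ref{bound} gives $|e(\Sigma)|\le1056^2/2=557568$.
\end{proof}

\section{Application}\label{application}

We now bound the number of cusps by restricting canonical forms to the boundary. We write $p_g=h^{3,0}(X)$ and $q=h^{1,0}(X)$.

\begin{lemma}\label{genus}
Let $\Gamma\subset\mathrm{PU}(3,1)$ have unipotent cusps, and suppose that $X$ is not of general type. Then
$$
\frac{D^3}{64}\le p_g\le\frac{D_j^3}2\qquad\text{for every }j .
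$$
The first inequality is strict if $q=0$.
\end{lemma}

\begin{proof}
We use the fibration $f$ of Section~\ref{iitaka}. An effective canonical divisor has degree zero on a general fiber, so it does not contain $D_j$. Hence the restriction $H^0(X,K)\to H^0(D_j,K|_{D_j})$ is injective. The bundle $K|_{D_j}$ is ample on an abelian surface, so the target has dimension $D_j^3/2$.

Next, let $S\to C$ be as in Proposition~\ref{base}. Since $\chi(\mathcal O_S)>0$, every holomorphic $1$-form on $S$ is pulled back from $C$. Thus a holomorphic $1$-form $\eta$ on $X$ restricts to zero on the general fibers of $f$. These fibers are compact and connected, so over a dense open subset of $Z$ the form $\eta$ is pulled back from $Z$. As $g_1$ is generically \'etale, the restriction $H^0(X,\Omega^1_X)\to H^0(D_1,\Omega^1_{D_1})$ is injective.

Therefore $q\le2$. If $q=2$, two independent $1$-forms have nonzero wedge product on $D_1$, so $h^{2,0}(X)\ge1$. In all cases $h^{2,0}(X)-q+1\ge0$, with strict inequality when $q=0$. Finally, Lemma~\ref{chern} and \eqref{equality} give
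\[
p_g=\chi(X,K)+h^{2,0}(X)-q+1=\frac{D^3}{64}+h^{2,0}(X)-q+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusps}]
If $X$ is not of general type, then $D_j^3\ge D^3/32$ for every $j$ by Lemma~\ref{genus}. Since $D^3=\sum_{j=1}^ND_j^3>0$, this implies $N\le32$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
Suppose that $X$ is not of general type. Then no finite \'etale cover of $X$ is of general type. By Theorem~\ref{main}, a connected such cover has degree at most $41472/|e(\Sigma)|$. Hence the \'etale fundamental group of $X$ is finite, which proves (1).

In particular $b_1(X)=0$. The kernel of the surjection $H_1(\Sigma,\mathbb Q)\to H_1(X,\mathbb Q)$ is generated by small loops around the $D_j$. Each of them is rationally null-homologous, because the normal bundle of $D_j$ has nonzero rational first Chern class. Thus $b_1(\Sigma)=0$, which proves (2).

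Since $q=0$, Lemma~\ref{genus} gives $D_j^3>D^3/32$ for every $j$. Hence $N\le31$, which proves (3).
\end{proof}

\end{document}
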